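\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newcommand{\X}{\mathbf X}
\newcommand{\Lk}{\mathrm{Lk}}

\begin{document}
\title[Embeddings of CAT(0) square complexes into products of trees]{Sharp bounds for embeddings of CAT(0) square complexes into products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\footnotesize {\bf Abstract.} Let $\X$ be a CAT(0) square complex of maximum degree $\Delta$ whose links contain no 5-cycle. Chepoi and Hagen coloured the contact graph of $\X$ with $O(\Delta^{26})$ colours, and so embedded $\X$ in a product of $O(\Delta^{26})$ trees. We prove that $k+1$ trees suffice when the links are $k$-colourable, whatever the degree, and that this is best possible for every $k\ge3$. We show that the largest chromatic number of the contact graph is $(1+o(1))\Delta\varphi(\Delta)$, where $\varphi(n)=O(n^{1/3})$ is the largest fractional chromatic number of an $n$-vertex graph with no triangle and no 5-cycle. If 5-cycles are allowed but no link contains $K_{2,3}$, then $O(k)$ trees and $O(\Delta)$ colours suffice. It follows that a hereditary class of links forces all square complexes of bounded degree to embed in finite products of trees if and only if it omits $C_5$ or $K_{2,3}$.}

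\section{Introduction}

The 1-skeleta of CAT(0) cube complexes are the median graphs \cite{Ch00,Ro}, and pointed median graphs are the domains of event structures \cite{BC}. Several problems about these objects come down to colouring the hyperplanes of a CAT(0) cube complex $\X$. The least number $\tau(\X)$ of trees into whose product $\X$ embeds isometrically is the chromatic number of the \emph{crossing graph} $\Gamma_\#(\X)$. The nice labellings of the event structure given by $\X$ and a base vertex $\alpha$ are the colourings of the \emph{pointed contact graph} $\Gamma_\alpha(\X)$. Both graphs are spanning subgraphs of the \emph{contact graph} $\Gamma(\X)$, whose clique number is the maximum degree $\Delta$ of $\X$.

Chepoi and Hagen \cite{CH} showed that in dimension five none of these chromatic numbers is bounded in terms of $\Delta$. Their main theorem, in its corrected form \cite{CHcorr}, concerns \emph{square complexes}, that is, complexes of dimension at most two. It states that if no vertex link contains a 5-cycle, then
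\[\tau(\X)\le\chi(\Gamma(\X))\le 1165226\,\Delta^{26}.\]
Davies and Petyt \cite{DP} proved that the hypothesis on links cannot be deleted: there is a CAT(0) square complex of degree five with $\tau(\X)=\infty$. This leaves two questions.

\medskip\noindent{\bf Question 1.} {\it What are the best bounds for $\tau(\X)$ and $\chi(\Gamma(\X))$ when no link contains a 5-cycle?}

\medskip\noindent{\bf Question 2.} {\it Which conditions on the links of a square complex ensure that these numbers are bounded in terms of $\Delta$?}

\medskip
Let $\gamma(n)$ and $\varphi(n)$ be the largest chromatic number and the largest fractional chromatic number of a graph with at most $n$ vertices, no triangle and no 5-cycle. Known Ramsey estimates, recalled in Section~2, give
\begin{equation}\label{eq:ramsey}
n^{3/10-o(1)}\le\varphi(n)\le\gamma(n)=O\big((n/\log n)^{1/3}\big).
\end{equation}
Our main result is the following.

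\begin{theorem}\label{th1}
Let $\X$ be a CAT(0) square complex whose links are $k$-colourable and contain no 5-cycle.
\begin{enumerate}
\item $\X$ embeds isometrically in a product of $k+1$ trees.
\item If $\X$ has degree at most $\Delta$, then $\chi(\Gamma(\X))\le\Delta\cdot\min\{k+1,\varphi(\Delta)+2\}$.
\item An event structure of degree $\Delta_0$ with domain $\X$ has a nice labelling with at most $\Delta_0(\varphi(\Delta_0)+2)$ labels.
\end{enumerate}
\end{theorem}

Since one may take $k=\gamma(\Delta)$, the exponent $26$ drops to $1/3$ for the number of trees and to $4/3$ for the contact graph. The first assertion needs no bound on the degree. All three assertions are sharp, the last two asymptotically.

\begin{theorem}\label{th2}
Among the finite CAT(0) square complexes whose links contain no 5-cycle, there are:
\begin{enumerate}
\item for each $k\ge3$, one with $k$-colourable links and $\tau(\X)=k+1$;
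\item for each $\Delta$, a pointed one of degree at most $\Delta$ with
\[\chi(\Gamma_\alpha(\X))\ge(1-o(1))\Delta\varphi(\Delta)\qquad(\Delta\to\infty).\]
\end{enumerate}
\end{theorem}

Thus the largest value of $\chi(\Gamma(\X))$ in degree $\Delta$ is $(1+o(1))\Delta\varphi(\Delta)$; in particular, there is no linear bound. By Theorem~\ref{th1} and the simplex complexes of Section~2, the largest value of $\tau(\X)$ is $\gamma(\Delta)$ or $\gamma(\Delta)+1$. This answers Question~1 in terms of $\gamma$ and $\varphi$. We do not close the gap in \eqref{eq:ramsey}, which is an open problem of Ramsey theory.

For Question~2, we show that 5-cycles do no harm unless $K_{2,3}$ also occurs.

\begin{theorem}\label{th3}
Let $\X$ be a CAT(0) square complex whose links are $k$-colourable and contain no $K_{2,3}$. Then $\tau(\X)\le4692\,k$. If $\X$ has degree at most $\Delta$, then $\chi(\Gamma(\X))\le2760\,\Delta$.
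\end{theorem}

These bounds are optimal up to the constants, because $\Gamma_\#(\X)$ contains every link and $\Gamma(\X)$ has a clique at every vertex. Theorems~\ref{th1} and~\ref{th3} cover every hereditary condition on links that works.

\begin{theorem}\label{th4}
Let $\mathcal L$ be a class of finite triangle-free graphs that is closed under induced subgraphs. For CAT(0) square complexes with all links in $\mathcal L$, the following are equivalent:
\begin{enumerate}
\item $\chi(\Gamma(\X))$ is bounded by a function of the degree;
\item every event structure of finite degree with such a domain has a finite nice labelling;
\item every such complex of bounded degree embeds isometrically in a finite product of trees;
\item $C_5\notin\mathcal L$ or $K_{2,3}\notin\mathcal L$.
\end{enumerate}
\end{theorem}

The proofs grade hyperplanes from a base vertex, whereas \cite{CH} grades them from a base hyperplane. Without 5-cycles, each hyperplane runs parallel to at most one of its immediate predecessors. This arranges the hyperplanes in a forest, and a depth-first order on the forest decides which hyperplanes inherit their colours (Sections~4 and~5). The extremal examples are built in Section~6. Without $K_{2,3}$, the crossings that lie far from the roots of both hyperplanes assemble into discs, which can be coloured one at a time (Sections~7 and~8). Theorem~\ref{th4} is proved in Section~9.

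\section{Related results}

Every triangle-free graph $L$ is a link and the crossing graph of its \emph{simplex complex} $\kappa(L)$, whose vertices are the cliques of $L$, including the empty one. Hence $\tau(\kappa(L))=\chi(L)$ \cite{BV}. The other links of $\kappa(L)$ are stars, and its degree is $|V(L)|$. Bandelt, Chepoi and Eppstein \cite{BCE2} proved that a square complex with bipartite links embeds in a product of two trees. Theorem~\ref{th1}(1) extends this local-to-global principle to all $k$, at the necessary cost of one more tree.

The same authors \cite{BCE1} deduced from Kostochka's theorem on triangle-free circle graphs \cite{Ko} that every \emph{squaregraph} embeds isometrically in a product of five trees. A finite squaregraph is a plane graph whose inner faces are quadrilaterals and whose inner vertices have degree at least four. We use this result in Section~7. Hyperbolic CAT(0) cube complexes of bounded degree embed in finite products of trees \cite{Ha}. So do CAT(0) cube complexes that embed topologically in $\mathbb R^3$ and whose crossing graphs exclude an induced Burling graph \cite{DP}. The complexes of Theorem~\ref{th3} may contain flats and may have non-planar links.

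Rozoy and Thiagarajan \cite{RT} conjectured that event structures of finite degree have finite nice labellings. Chepoi \cite{Ch12} refuted this with Burling's graphs \cite{Bu}, and Davies and Petyt \cite{DP} gave a counterexample of degree three. The example in Section~9 is a variant of theirs, included because we need to know all its links. Colouring hyperplanes by recursion on their immediate predecessors is an idea that appears, for another kind of colouring, in Wright's work \cite{Wr}. Santocanale \cite{Sa} labels tree-like event structures of degree three along a linear order of the events.

It remains to explain \eqref{eq:ramsey}. The bound $r(C_5,K_t)=O(t^{3/2}/\sqrt{\log t})$ of \cite{CLRZ} gives every $C_5$-free graph on $n$ vertices an independent set of size $\Omega(n^{2/3}(\log n)^{1/3})$. Removing such sets repeatedly gives the upper bound. Conlon, Mattheus, Mubayi and Verstra\"ete \cite[Theorem 2]{CMMV} construct $C_5$-free graphs on $n$ vertices with independence number at most $n^{7/10+o(1)}$. These are subgraphs of a union of bipartite graphs placed on the lines of a generalized hexagon, so they are also triangle-free. This gives the lower bound.

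\section{Preliminaries}

\subsection{Graph colouring}
An \emph{$m$-fold colouring} of a graph $L$ gives each vertex a set of $m$ colours, with disjoint sets on adjacent vertices. Write $\chi_m(L)$ for the least number of colours in such a colouring, and $\chi_f(L)$ for the fractional chromatic number. Then $\chi_m(L)\le m\chi(L)$, and
\begin{equation}\label{eq:lp}
m\chi_f(L)\le\chi_m(L)\le m\chi_f(L)+|V(L)|.
\end{equation}
For the last inequality, take a basic optimal fractional colouring, which uses at most $|V(L)|$ independent sets, multiply its weights by $m$, and round up.

Suppose that each edge of a finite graph is charged to one of its ends, and that no vertex is charged more than $d$ times. Then every subgraph has a vertex of degree at most $2d$, so the graph is $(2d+1)$-colourable. The chromatic number of a union of graphs is at most the product of their chromatic numbers.

\subsection{CAT(0) square complexes and hyperplanes}
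The facts in this subsection are standard \cite{Sag,Ro,BC}. Let $\X$ be a CAT(0) square complex with a base vertex $\alpha$, and direct all edges away from $\alpha$. A hyperplane \emph{enters} or \emph{leaves} a vertex $x$ if it is dual to an edge directed into or out of $x$.

Let $D(x)$ be the finite set of hyperplanes separating $\alpha$ from $x$. Write $G<H$ if the hyperplane $G$ separates $\alpha$ from the hyperplane $H$; this is a partial order. The \emph{root} $p_H$ of $H$ is the vertex of its carrier nearest to $\alpha$, and
\[D(H):=D(p_H)=\{G:G<H\}.\]
\begin{itemize}
\item[(P1)] Crossing hyperplanes are incomparable, and no three hyperplanes pairwise cross. The set $D(x)$ determines $x$ and is closed downwards, and any two of its members cross or are comparable.
\item[(P2)] The hyperplanes entering $x$ are the maximal elements of $D(x)$. A hyperplane $H$ leaves $x$ if and only if $D(H)\subseteq D(x)$ and $H$ crosses every member of $D(x)\setminus D(H)$.
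\item[(P3)] Two edges at $x$ span a square if and only if their hyperplanes cross. Two crossing hyperplanes $H,K$ meet in exactly one square, denoted $HK$.
\end{itemize}
By (P3), we regard the link $\Lk(x)$ as an induced subgraph of the crossing graph. The hyperplanes entering $p_H$ are the \emph{parents} of $H$. There are at most two, and if there are two they cross.

A subtree $Y$ of the 1-skeleton is convex if no two of its edges at a common vertex span a square. Gluing $Y\times[0,1]$ to $\X$ along $Y\times\{0\}$ then gives a CAT(0) square complex in which $\X$ is convex. We call this \emph{attaching a fin} along $Y$. The new hyperplane leaves every vertex of $Y$ and crosses exactly the hyperplanes that cross $Y$.

\subsection{Contact graphs and event structures}
Two distinct hyperplanes are adjacent in $\Gamma_\#(\X)$ if they cross, and in $\Gamma(\X)$ if they lie in a common link. They are adjacent in $\Gamma_\alpha(\X)$ if they leave a common vertex, and we then call them \emph{coinitial}. Crossing hyperplanes are coinitial. By (P1) and (P2), two hyperplanes that are adjacent in $\Gamma(\X)$ are coinitial unless one is a parent of the other.

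We have $\tau(\X)=\chi(\Gamma_\#(\X))$ \cite[Corollary 1]{CH}. The degree of the event structure of $(\X,\alpha)$ is the maximum out-degree of $\X$, and its nice labellings are the colourings of $\Gamma_\alpha(\X)$ \cite[Section 3.5]{CH}.

A finite subgraph of any of the three graphs already occurs in a finite convex subcomplex containing $\alpha$, whose links are induced subgraphs of links of $\X$. By the de Bruijn--Erd\H os theorem, \emph{we may and do assume that $\X$ is finite when proving upper bounds}.

\subsection{Parents and hyperplane trees}
For coinitial hyperplanes $H$ and $K$, put
\[A(H,K)=D(H)\setminus D(K).\]

\begin{lemma}\label{lem:A}
Let $H$ and $K$ be coinitial.
\begin{enumerate}
\item $A(H,K)$ consists of the hyperplanes $G<H$ that cross $K$. It is a chain, and it is closed upwards in $D(H)$.
\item If $A(H,K)\ne\emptyset$, then its largest element $G$ is the only parent of $H$ that crosses $K$, and $A(G,K)=A(H,K)\setminus\{G\}$.
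\item Every member of $A(H,K)$ crosses every member of $A(K,H)$.
\item If $A(K,H)=\emptyset$, then $K$ leaves $p_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ and $K$ leave $x$. The members of $A(H,K)$ lie in $D(x)\setminus D(K)$, so they cross $K$. Conversely, a hyperplane crossing $K$ is not in $D(K)$. Two members of $A(H,K)$ cannot cross, as both cross $K$, so they are comparable. Since $D(K)$ is closed downwards, (1) follows, and (2) follows from (1). A member of $A(H,K)$ and a member of $A(K,H)$ are incomparable elements of $D(x)$, which gives (3). Finally, (4) follows from (1) and (P2).
\end{proof}

The vertices that $H$ leaves span a convex tree $T_H$, which is the side of the carrier of $H$ facing $\alpha$. We root it at $p_H$ and identify its edges with the hyperplanes that cross $H$. The \emph{depth} of an edge $K$ is the number of edges before it on the path from the root. If the last of these is $K'$, then $K$ is a \emph{successor} of $K'$, and $K'$ is the \emph{predecessor} of $K$.

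\begin{lemma}\label{lem:T}
Let $K$ cross $H$.
\begin{enumerate}
\item The edges before $K$ in $T_H$ are the members of $A(K,H)$, in increasing order. In particular, $K$ has depth $|A(K,H)|$.
\item $K$ is a successor of $K'$ in $T_H$ if and only if $K'$ is a parent of $K$ that crosses $H$. In this case $A(H,K)\subseteq A(H,K')$.
\item Suppose that $H$ has two parents $G,G'$ and that $K$ crosses $G$. Then $G'$ comes before $K$ in $T_G$. If $K$ has depth $0$ in $T_H$, then $K$ is a successor of $G'$ in $T_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be the initial vertex of the edge $K$ of $T_H$. The edges before $K$ are the members of $D(y)\setminus D(H)$. They cross $H$, so they do not cross $K$, and by (P2) they lie in $D(K)$. Since $D(K)\subseteq D(y)$, this proves (1). Assertion (2) follows from (1), Lemma~\ref{lem:A}(2) and the inclusion $D(K')\subseteq D(K)$.

In (3), $K$ does not cross $G'$, so $G'<K$ by Lemma~\ref{lem:A}(1). Hence $G'\in A(K,G)$, and (1) applies. If $K$ has depth $0$ in $T_H$, then $D(K)\subseteq D(H)$. So $G'$ is a parent of $K$, and (2) applies.
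\end{proof}

\section{Fathers, heirs, and palettes}

In this section, no link of $\X$ contains a 5-cycle. As links are triangle-free, no link contains a closed walk of length five.

\begin{definition}[Father]
A parent $G$ of $H$ is a \emph{father} of $H$ if some hyperplane crosses both $G$ and $H$.
\end{definition}

This notion is different from the one with the same name in \cite{CH}. The next lemma is the only place where we use the absence of 5-cycles.

\begin{lemma}\label{lem:father}
A hyperplane has at most one father. Two hyperplanes with the same root and the same father do not cross.
\end{lemma}

\begin{proof}
Let $K$ cross both $H$ and its father $G$. By Lemma~\ref{lem:T}(2), the first edge of the path to $K$ in $T_H$ also crosses $G$. So $G$ and $H$ are joined by a path of length two in $\Lk(p_H)$. Two such paths and one further edge make a closed walk of length five. The further edge joins the two fathers in the first assertion, and the two hyperplanes in the second.
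\end{proof}

The father relation therefore defines a rooted forest on the hyperplanes. Fix a depth-first order $\prec$ of this forest, so that each hyperplane forms an interval together with its descendants. We count a hyperplane among its own descendants. Neither of two crossing hyperplanes descends from the other, so:
\begin{equation}\label{eq:dfs}
\parbox{0.85\textwidth}{if $G$ crosses $G'$ and $G\prec G'$, then $H\prec H'$ for all descendants $H$ of $G$ and $H'$ of $G'$.}
\end{equation}
By Lemma~\ref{lem:T}(2), in any tree $T_H$ the predecessor of an edge is its father.

\begin{definition}[Heir]
For a vertex $p\ne\alpha$, let $e(p)$ be the $\prec$-first hyperplane entering $p$. A hyperplane $H$ is an \emph{heir} if it has a father and this father is $e(p_H)$.
\end{definition}

\begin{lemma}\label{lem:heir}
Let $G$ be a parent of $H$, and let $K$ cross both $G$ and $H$. If $G\prec K$, then $H$ is an heir with father $G$.
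\end{lemma}

\begin{proof}
By definition $G$ is the father of $H$, and we are done if it is the only parent. Let $G'$ be another parent. By Lemma~\ref{lem:T}(3), $G'$ comes before $K$ in $T_G$, so $K$ descends from $G'$. Since $G\prec K$, \eqref{eq:dfs} excludes $G'\prec G$. Hence $e(p_H)=G$.
\end{proof}

\begin{proposition}\label{prop:pal}
Suppose that, for every vertex $p$, the hyperplanes leaving $p$ induce a subgraph of $\Lk(p)$ with $\chi_m\le N$. Then each hyperplane $H$ can be given a \emph{palette} $P(H)\subseteq\{1,\dots,N+m\}$ of size $m$ so that $P(H)\cap P(K)=\emptyset$ in each of the following cases:
\begin{enumerate}
\item $H$ and $K$ cross;
\item $H$ and $K$ are coinitial, and $A(H,K)$ and $A(K,H)$ are both nonempty.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf The palettes:} Give the hyperplanes rooted at $\alpha$ an $m$-fold colouring of the graph they induce. Treat the other vertices $p$ in order of distance from $\alpha$. Every heir rooted at $p$ receives $P(e(p))$. The remaining hyperplanes rooted at $p$ receive an $m$-fold colouring of the graph they induce, using the $N$ colours outside $P(e(p))$.

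\medskip
{\bf Crossing pairs:} Let $H$ and $K$ cross, with $H\prec K$. We use induction on $|D(H)|+|D(K)|$, and distinguish three cases.

Suppose that $A(H,K)=A(K,H)=\emptyset$. Then $p_H=p_K$. By Lemma~\ref{lem:father}, at most one of $H,K$ is an heir, so the palettes are disjoint by construction.

Suppose that $A(H,K)\ne\emptyset$. Then $K$ crosses a parent $G$ of $H$, which is the father of $H$, and $G\prec K$ by \eqref{eq:dfs}. Lemma~\ref{lem:heir} gives $P(H)=P(G)$, which is disjoint from $P(K)$ by induction.

Finally, suppose that $A(K,H)\ne\emptyset$. Then $H$ crosses the father $F$ of $K$. If $K$ is an heir, then $P(K)=P(F)$, which is disjoint from $P(H)$ by induction. Otherwise $K$ has a second parent $F'=e(p_K)\prec F$, and $P(K)\cap P(F')=\emptyset$. By Lemma~\ref{lem:T}(3), the tree $T_F$ contains a path $F'=H_0,H_1,\dots,H_r=H$ in which each edge is a successor of the previous one. All the $H_i$ cross $F$ and descend from $F'$, so $H_i\prec F$ by \eqref{eq:dfs}. Lemma~\ref{lem:heir} now gives $P(H_{i+1})=P(H_i)$ for each $i$. Thus $P(H)=P(F')$ is disjoint from $P(K)$.

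\medskip
{\bf Coinitial pairs:} In case (2), let $G$ and $F$ be the largest elements of $A(H,K)$ and $A(K,H)$. By Lemma~\ref{lem:A}, $G$ is a parent of $H$ and crosses $K$ and $F$, while $F$ is a parent of $K$ and crosses $H$. By symmetry, assume $G\prec F$. Lemma~\ref{lem:heir}, applied to $G$, $H$ and $F$, gives $P(H)=P(G)$. This is disjoint from $P(K)$ by (1).
\end{proof}

\section{Proof of Theorem 1}

\subsection{Embeddings in products of trees}
Proposition~\ref{prop:pal} with $m=1$ and $N=k$ gives a $(k+1)$-colouring of $\Gamma_\#(\X)$. Hence $\tau(\X)\le k+1$.

\subsection{Colouring the contact graph}
Take $m=\Delta$. By \eqref{eq:lp}, Proposition~\ref{prop:pal} applies with an integer $N\le\Delta\min\{k,\varphi(\Delta)+1\}$. Treat the hyperplanes in nondecreasing order of $|D(H)|$. Choose $c(H)\in P(H)$ different from the colours already given to members of $\Lk(p_H)$. At most $\Delta-1$ colours are excluded, so a choice exists.

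Let $H$ and $K$ be adjacent in $\Gamma(\X)$, with $K$ coloured first. If $K\in\Lk(p_H)$, then $c(H)\ne c(K)$ by the choice of $c(H)$. Otherwise neither hyperplane is a parent of the other, so they are coinitial, and $A(K,H)\ne\emptyset$ by Lemma~\ref{lem:A}(4). Since $|D(K)|\le|D(H)|$, also $A(H,K)\ne\emptyset$. So the two palettes are disjoint. We have coloured $\Gamma(\X)$ with $N+\Delta$ colours, as required.

\subsection{The nice labelling problem}
At most $\Delta_0$ hyperplanes leave any vertex. So Proposition~\ref{prop:pal} applies with $m=\Delta_0$ and $N\le\Delta_0(\varphi(\Delta_0)+1)$. Repeat the previous argument for coinitial pairs, now excluding only the colours of hyperplanes that leave $p_H$. This colours $\Gamma_\alpha(\X)$ with $N+\Delta_0$ colours. \qed

\section{Proof of Theorem 2}

\subsection{The extra tree is necessary}
Let $k\ge3$. By Erd\H os's theorem \cite{Er}, there is a finite graph $L$ of girth at least six that is edge-minimal with $\chi(L)=k+1$. Fix an edge $uv$. The graph $L-uv$ is $k$-colourable, and each of its $k$-colourings gives $u$ and $v$ the same colour.

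Form $L_1$ from $L$ by replacing $uv$ with a path $u,w,v$. Take a second copy of $L$, call the corresponding edge $uv'$, and form $L_2$ by replacing it with a path $u,w,v,v'$. We arrange that $L_1\cap L_2$ is the path $u,w,v$. Each $L_i$ has girth at least six and is $k$-colourable, since $k\ge3$. The union $L_1\cup L_2$ is not $k$-colourable, because $u$, $v$ and $v'$ would all receive the same colour.

In each $\kappa(L_i)$, the carrier of the hyperplane $w$ is the product of an edge dual to $w$ with a path dual to $u$ and $v$. Glue the two complexes along these carriers, preserving the path and reversing the edge. Carriers are convex, so the result $\X$ is CAT(0). The empty cliques become the two ends of an edge, and their links are $L_1$ and $L_2$. Every other link is a star. Since $\Gamma_\#(\X)$ contains $L_1\cup L_2$, Theorem~\ref{th1} gives $\tau(\X)=k+1$.

\subsection{Contact graphs of large chromatic number}

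\begin{proposition}\label{prop:low}
Let $L$ be a graph with $n\ge2$ vertices and maximum degree $d$, having no triangle, no 5-cycle and no isolated vertex. For each $m\ge1$ there is a finite pointed CAT(0) square complex $\X$ with no 5-cycle in a link, with degree at most $\max\{n,m+d+5\}$, and with $\chi(\Gamma_\alpha(\X))\ge\chi_m(L)$.
\end{proposition}

\begin{proof}
Put $q=\chi_m(L)-1$ and $[m]=\{1,\dots,m\}$, and let $N$ be large. For each vertex $u$ of $L$, take a finite rooted tree $R_u$ of maximum degree three, whose root has degree one and whose other leaves form a set $\Lambda_u$ of size $N$.

\medskip
{\bf A random choice:} For every edge $uv$ and all $t\in\Lambda_u$ and $s\in\Lambda_v$, choose $f(t,s)$ and $f(s,t)$ in $[m]$, uniformly and independently. We want the following property for every edge $uv$. If $\Lambda'_u\subseteq\Lambda_u$ and $\Lambda'_v\subseteq\Lambda_v$ have size at least $N/q^m$, then $(f(t,s),f(s,t))$ takes every value in $[m]^2$ on $\Lambda_u'\times\Lambda_v'$. This fails with probability at most
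\[n^2m^24^N(1-m^{-2})^{N^2/q^{2m}},\]
which tends to $0$ as $N\to\infty$. Fix $N$ and $f$ with this property.

\medskip
{\bf The complex:} Inside $\prod_uR_u$, let $W$ be the union of the products $R_u\times R_v$ over the edges $uv$ of $L$, the other coordinates being at the roots. Let $\alpha$ be the tuple of roots. Contracting all factors to their roots shows that $W$ is contractible. Label by $u$ each edge in the direction of $R_u$. The labels map every link homomorphically to $L$, so $W$ is CAT(0).

For $t\in\Lambda_u$ and $i\in[m]$, consider the tree $\{t\}\times\bigcup_{v\sim u}R_v$. It is convex because $L$ is triangle-free. Let $Y_{t,i}$ be its smallest subtree containing $t$ and all the vertices $(t,s)$ with $f(t,s)=i$. Attach a fin along each $Y_{t,i}$, and call its hyperplane $H_{t,i}$. This gives $\X$. If we label $H_{t,i}$ by $u$, the labels still map every link homomorphically to $L$. So no link contains a 5-cycle.

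The vertex $\alpha$ has degree $n$. A leaf $t$ has degree at most $1+d+m$. A vertex $(t,s)$ with neither coordinate a root has degree at most $m+4$ if exactly one coordinate is a leaf, and at most $6$ otherwise. Every remaining vertex has degree at most $d+3$.

\medskip
{\bf The chromatic number:} Suppose that $c$ colours $\Gamma_\alpha(\X)$ with $q$ colours. For each leaf $t$, the map $i\mapsto c(H_{t,i})$ is injective, because all the $H_{t,i}$ leave $t$. For each $u$, this map is a fixed map $\pi_u$ for all $t$ in a set $\Lambda_u'$ of size at least $N/q^m$. Given an edge $uv$ and $i,j\in[m]$, choose $t\in\Lambda'_u$ and $s\in\Lambda'_v$ with $f(t,s)=i$ and $f(s,t)=j$. Both $H_{t,i}$ and $H_{s,j}$ leave $(t,s)$, so $\pi_u(i)\ne\pi_v(j)$. Thus $u\mapsto\pi_u([m])$ is an $m$-fold colouring of $L$ with $q$ colours, a contradiction.
\end{proof}

To prove Theorem~\ref{th2}(2), start from a graph attaining $\varphi=\varphi(\Delta)$. While some vertex has degree greater than $\Delta/\sqrt\varphi$, delete its neighbourhood. This happens at most $\sqrt\varphi$ times. Each deleted set is independent, so each step lowers $\chi_f$ by at most one. Discard isolated vertices, and apply Proposition~\ref{prop:low} with $m=\lfloor\Delta-\Delta/\sqrt\varphi\rfloor-5$. The resulting complex has degree at most $\Delta$. By \eqref{eq:lp} and since $\varphi\to\infty$,
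\[\chi(\Gamma_\alpha(\X))\ge m(\varphi-\sqrt\varphi)=(1-o(1))\Delta\varphi(\Delta).\]
This completes the proof of Theorem~\ref{th2}. \qed

\section{Rays, arms, and sheets}

In this section and the next, no link of $\X$ contains $K_{2,3}$. Five-cycles are allowed.

\subsection{Rays and arms}
For $r\in\{1,2\}$, let $S_r(H)$ be the set of edges $K$ of $T_H$ with $|A(H,K)|\ge r$. By Lemma~\ref{lem:T}(2), this set is closed under taking predecessors.

\begin{lemma}\label{lem:ray}
Let $H$ be a hyperplane.
\begin{enumerate}
\item No three edges of $T_H$ at a common vertex cross the same parent of $H$.
\item Each edge of $T_H$ has at most one successor in $S_1(H)$.
\item $S_1(H)$ has at most four edges of depth $0$, and $S_2(H)$ has at most two. If $H$ has two parents, then each crosses at most one edge of depth $0$ in $S_2(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that three edges at $x$ cross the parent $G$. One of them leaves $x$, so by Lemma~\ref{lem:T}(2) all members of $D(x)\setminus D(H)$ cross $G$. Hence $G$ is maximal in $D(x)$. Then $G$, $H$ and the three edges form a $K_{2,3}$ in $\Lk(x)$.

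(2) A successor of $K$ in $S_1(H)$ crosses a parent of $H$, and this is the unique parent that crosses $K$. Two such successors, together with $K$, would contradict (1).

(3) By (1), each parent crosses at most two edges of depth $0$. Suppose that there are two parents $G,G'$. Let $K\in S_2(H)$ have depth $0$ and cross $G$. Then $K\in S_1(G)$ by Lemma~\ref{lem:A}(2), and $K$ is a successor of $G'$ in $T_G$ by Lemma~\ref{lem:T}(3). By (2), there is at most one such $K$.
\end{proof}

Thus $S_2(H)$ consists of at most two edge-disjoint paths starting at $p_H$. We call them the \emph{rays} of $H$, and write them $K_1,K_2,\dots$ and $K_1',K_2',\dots$.

\begin{definition}[Deep square, arm]
A square $HK$ is \emph{deep} if $K\in S_2(H)$ and $H\in S_2(K)$. If a ray $K_1,K_2,\dots$ of $H$ has at least three edges, then the squares $HK_3,HK_4,\dots$ form an \emph{arm} of $H$. The arm is \emph{primitive} if $|A(H,K_3)|=2$.
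\end{definition}

By Lemma~\ref{lem:T}(1), the deep squares crossed by $H$ are exactly the squares of its arms.

\subsection{Sheets}
For a set $Q$ of squares, let $Q(H)=\{K:HK\in Q\}$. Form a complex $Z(Q)$ from disjoint copies of the squares in $Q$, by gluing any two that share an edge of $\X$ along that edge. Its edges keep their directions. A \emph{source} is a vertex with no incoming edge.

\begin{lemma}\label{lem:disc}
Suppose that $Q$ satisfies the following conditions.
\begin{itemize}
\item[(S1)] For every $H$, each vertex of $T_H$ lies on at most two edges in $Q(H)$.
\item[(S2)] If $G$ crosses $G'$, if $G'$ has a successor in $Q(G)$ in the tree $T_G$, and if $G$ has a successor in $Q(G')$ in the tree $T_{G'}$, then $GG'\in Q$.
\end{itemize}
Then every component of $Z(Q)$ is a disc whose 1-skeleton is a squaregraph, and it has exactly one source.
\end{lemma}

\begin{proof}
By (S1), each edge of $\X$ lies in at most two squares of $Q$, so $Z(Q)$ is a compact surface. The map $Z(Q)\to\X$ is injective on edges and on squares. Hence interior vertices have degree at least four.

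Let $z$ be a vertex with two incoming edges, dual to $G$ and $G'$, and suppose that $GG'\notin Q$. The edge dual to $G$ then lies in a square $GK\in Q$ where $K$ leaves the image of $z$. This $K$ is a successor of $G'$ in $T_G$. The same holds with $G$ and $G'$ exchanged, contrary to (S2). So any two incoming edges at a vertex span a square of $Z(Q)$.

Define the height of a vertex to be the distance from its image to $\alpha$. If an edge path has an interior local maximum, we can either cancel a backtrack or push the path down across a square. Each move lowers the sum of the heights. So every path is homotopic, with fixed ends, to one that first descends and then ascends. Between sources, such a path is trivial. Hence each component has exactly one source and is simply connected. Its highest vertex has degree two and lies on the boundary, so it is a disc.
\end{proof}

The set of deep squares satisfies (S1), because the rays of $H$ form a path. It satisfies (S2), because the sets $S_2(H)$ are closed under predecessors. The components of the resulting complex are the \emph{sheets}. Each arm lies in a single sheet.

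\begin{lemma}\label{lem:arms}
\mbox{}
\begin{enumerate}
\item A sheet contains at most two primitive arms.
\item If two arms of $H$ lie in the same sheet, then neither is primitive.
\item Suppose that $H$ has two arms, neither primitive. Then one of the following holds.
\begin{itemize}
\item[(V)] $H$ has one parent $G$. The two rays of $G$ begin with $K_1,K_2,K_3$ and $K_1',K_2',K_3'$, and its arms lie in the same sheets as the corresponding arms of $H$.
\item[(B)] $H$ has two parents $G,G'$. A ray of $G$ contains $G',K_1,K_2,K_3$ consecutively, and a ray of $G'$ contains $G,K_1',K_2',K_3'$ consecutively. The squares $GG'$, $GK_j$ and $G'K_j'$, for $j\le3$, are deep and lie in one sheet with both arms of $H$.
\end{itemize}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $HK_3$ begin a primitive arm, and let $y$ be its corner nearest to $\alpha$. Then $K_3$ is the third edge of a ray of $H$, and $H$ is the third edge of a ray of $K_3$. So neither side of $HK_3$ at $y$ lies in another deep square. This corner is therefore the source of the sheet, and it lies in no other square of the sheet. Hence all primitive arms in a sheet begin with the same square, which gives (1).

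Every vertex of this sheet is reached from the source by a directed path. So its image $x$ satisfies $K_1\in D(y)\subseteq D(x)$. But the corner $y'$ of $HK_3'$ nearest to $\alpha$ has $D(y')=D(H)\cup\{K_1',K_2'\}$, which omits $K_1$. This gives (2).

For (3), let $G$ be the parent of $H$ that crosses $K_3$. It also crosses $K_1$ and $K_2$. Since $|A(H,K_3)|\ge3$, Lemmas~\ref{lem:A}(2) and~\ref{lem:T}(2) show that $K_1,K_2,K_3$ are consecutive edges of a ray of $G$. So $GK_3$ is deep. It shares an edge with $HK_3$, because $H$ is a successor of $G$ in $T_{K_3}$. The same applies to the other ray.

If $G$ is the only parent, then $D(H)=D(G)\cup\{G\}$. Hence $K_1$ and $K_1'$ have depth $0$ in $T_G$, and (V) holds. Otherwise, by Lemma~\ref{lem:ray}(3), $K_1'$ crosses the other parent $G'$. By Lemma~\ref{lem:T}(3), $K_1$ is a successor of $G'$ in $T_G$, and $K_1'$ is a successor of $G$ in $T_{G'}$. Thus $G'\in S_2(G)$ and $G\in S_2(G')$. So $GG'$ is deep, and it lies on an arm of $G$ and an arm of $G'$. This gives (B).
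\end{proof}

\subsection{Colouring the deep squares}

\begin{lemma}\label{lem:theta}
There is a 5-colouring $\theta$ of the sheets such that distinct sheets containing arms of the same hyperplane have different colours.
\end{lemma}

\begin{proof}
Suppose that distinct sheets $C,C'$ contain the two arms of $H$, and choose such an $H$ with $|D(H)|$ least. Case (B) is impossible because $C\ne C'$, and case (V) is impossible by minimality. So one of the arms is primitive. Charge the pair $\{C,C'\}$ to the sheet of that arm. A primitive arm determines the pair, so by Lemma~\ref{lem:arms}(1) each sheet is charged at most twice.
\end{proof}

\begin{lemma}\label{lem:psi}
For each sheet $C$, there is a 5-colouring $\psi_C$ of the hyperplanes such that $\psi_C(H)\ne\psi_C(K)$ for every square $HK$ of $C$.
\end{lemma}

\begin{proof}
Call $H$ \emph{bent} if it has two arms in $C$. By Lemma~\ref{lem:arms}, a bent hyperplane is of type (V) or (B). Let $Q$ consist of the squares of $C$ together with the four squares $HK_1,HK_2,HK_1',HK_2'$ for each bent $H$. The added squares are not deep.

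If $HK$ is one of the four squares added for $H$, we call $H$ an \emph{extra} edge of $T_K$. Every other edge in $Q(K)$ lies in $S_2(K)$. An extra edge $H$ has a predecessor in $T_K$, namely the parent $G$ of $H$ that crosses $K$, and
\begin{equation}\label{eq:extra}
GK\in Q.
\end{equation}
Indeed, in type (V) the hyperplane $G$ is bent and $GK$ is one of its added squares, while in type (B) the square $GK$ lies in $C$.

\medskip
{\bf Verifying (S1):} Extra edges have positive depth, so (S1) holds at the root of $T_K$. It remains to show that no edge $G$ of $T_K$ has two successors $H,\widetilde H$ in $Q(K)$. By Lemma~\ref{lem:ray}(2), we may assume that $H$ is extra. Name its rays so that $K=K_i$ with $i\in\{1,2\}$. We claim that
\begin{equation}\label{eq:star}
\widetilde H\text{ does not cross both }K_j\text{ and }K_{j+1},\text{ for }j\in\{1,2\}.
\end{equation}
Otherwise $H$ and $\widetilde H$ would both be successors of $G$ in $T_{K_{j+1}}$. These three edges would all cross the parent $K_j$ of $K_{j+1}$, contrary to Lemma~\ref{lem:ray}(1).

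Suppose first that $\widetilde H$ is extra. By Lemma~\ref{lem:arms}(3), the edge after $K$ on its ray is a successor of $K$ in $S_2(G)$. So is $K_{i+1}$. By Lemma~\ref{lem:ray}(2) the two coincide, which contradicts \eqref{eq:star}.

Suppose now that $\widetilde H\in S_2(K)$. Then $G\in S_2(K)$, so $K$ has depth at least two in $T_G$, and $H$ is of type (B). The set $A(K,\widetilde H)$ has at least two elements and is closed upwards in the chain $A(K,G)$. Hence $\widetilde H$ crosses the two edges immediately before $K$ in $T_G$. If $i=2$, then $\widetilde H$ crosses $K_1$ and $K_2$, contrary to \eqref{eq:star}. If $i=1$, then $\widetilde H$ crosses $G'$ and a hyperplane below $G'$. So $\widetilde H$ is a successor of $G$ in $S_1(G')$, and Lemma~\ref{lem:ray}(2) forces $\widetilde H=K_1'$. But then $H$, $K_1$ and $K_1'$ pairwise cross, which is impossible.

\medskip
{\bf Verifying (S2):} Let $K\in Q(G)$ and $K'\in Q(G')$ be the successors in (S2). If either is extra, then $GG'\in Q$ by \eqref{eq:extra}. Otherwise $K\in S_2(G)$ and $K'\in S_2(G')$, so $GG'$ is deep. The next square $GK$ along the ray is then deep too. Being in $Q$, it lies in $C$, and hence so does $GG'$.

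\medskip
{\bf Conclusion:} By Lemma~\ref{lem:disc} and the five-tree theorem for squaregraphs \cite{BCE1}, the crossing graph of each component of $Z(Q)$ is 5-colourable. For each $H$, the parts of $H$ in the squares of $C$ lie on one hyperplane of $Z(Q)$. This is clear if $H$ has one arm in $C$, and if $H$ is bent the four added squares join its two arms. Let $\psi_C(H)$ be the colour of that hyperplane, or any colour if $H$ has no arm in $C$.
\end{proof}

\begin{proposition}\label{prop:deep}
The graph whose edges are the pairs $\{H,K\}$ with $HK$ deep is $276$-colourable.
\end{proposition}

\begin{proof}
Colour $H$ by the set of pairs $(\theta(C),\psi_C(H))$, where $C$ ranges over the sheets containing an arm of $H$. This set has at most two elements, with distinct first coordinates. There are $1+25+\binom52\cdot25=276$ such sets. If $HK$ lies in $C$, then the sets of $H$ and $K$ each contain exactly one pair with first coordinate $\theta(C)$, and these two pairs differ.
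\end{proof}

\section{Proof of Theorem 3}

\subsection{Colouring the crossing graph}
Let $HK$ be a square that is not deep, with $|A(K,H)|\le|A(H,K)|$. Then $|A(K,H)|\le1$. If both sets are empty, then $p_H=p_K$. Such pairs form a disjoint union of subgraphs of links, which is $k$-colourable. Otherwise $K$ is an edge of $S_1(H)$ of depth at most one. By Lemma~\ref{lem:ray}, there are at most eight such $K$ for each $H$, so these pairs form a $17$-colourable graph. With Proposition~\ref{prop:deep}, this gives $\tau(\X)\le276\cdot17k=4692k$.

\subsection{Colouring the contact graph}
Consider an edge $\{H,K\}$ of $\Gamma(\X)$ that does not come from a deep square. Name its ends so that $|D(K)|\le|D(H)|$, and charge it to $H$. We count the possible $K$ for a given $H$.

At most $\Delta-1$ of them lie in $\Lk(p_H)$. Any other is coinitial with $H$ and satisfies $1\le|A(K,H)|\le|A(H,K)|$. Let $F$ and $G$ be the largest elements of $A(K,H)$ and $A(H,K)$. By Lemma~\ref{lem:A}, $F$ crosses $H$ and $A(H,F)\supseteq A(H,K)$.

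If $|A(K,H)|=1$, then $F$ is an edge of $S_1(H)$ of depth $0$. Its terminal vertex $x$ has $D(x)=D(H)\cup D(K)$, so $K$ leaves $x$ by (P2). This allows at most $4(\Delta-1)$ choices of $K$.

If $|A(K,H)|\ge2$, then $K$ does not cross $H$, since the square $HK$ would be deep. Here $F\in S_2(H)$, and $G$ is the parent of $H$ that crosses $F$. The hyperplane $K$ is a successor of $F$ in $S_1(G)$, so $F$ determines $K$ by Lemma~\ref{lem:ray}(2). A successor of $F$ in $S_2(H)$ would also be a successor of $F$ in $S_1(G)$. It would therefore equal $K$, which does not cross $H$. So $F$ is the last edge of a ray of $H$, and there are at most two choices of $K$.

Thus $H$ is charged at most $5\Delta-3$ times, and the edges considered form a $10\Delta$-colourable graph. Proposition~\ref{prop:deep} gives $\chi(\Gamma(\X))\le2760\Delta$. \qed

\section{Proof of Theorem 4}

In a triangle-free graph, every copy of $C_5$ or $K_{2,3}$ is induced. So (4) implies (1), by Theorems~\ref{th1} and~\ref{th3}. At most two hyperplanes enter any vertex, and $\Gamma_\#\subseteq\Gamma_\alpha\subseteq\Gamma$. So (1) implies (2), and (2) implies (3). It remains to construct a complex with $\tau(\X)=\infty$ whose links are all induced subgraphs of $C_5$ or $K_{2,3}$. The first example of degree five is that of Davies and Petyt \cite{DP}. The colouring argument below is the on-line strategy behind Burling's graphs \cite{Bu,KW}.

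\begin{construction}
A \emph{track} is the side $Y\times\{1\}$ of a fin $E$ attached along a directed path $Y$, as long as nothing has been attached to that side. Write it as $x_0,\dots,x_r$. Its \emph{word} is the sequence $K_1\cdots K_r$ of hyperplanes that it crosses. We use two moves, each of which consumes a track.

A \emph{fork} attaches two fins along the track. This creates two tracks with the same word.

A \emph{bend at $i$}, where $1\le i\le r$, first attaches a fin $H$ along $x_i,\dots,x_r$. Let $y$ be the new neighbour of $x_i$. Since $H$ does not cross $K_i$, the path $x_0,\dots,x_i,y$ is convex, and we attach a fin $E'$ along it. This creates a track with word $K_1\cdots K_iH$, where $H$ crosses $K_{i+1},\dots,K_r$.

Start from an edge with a fin attached to it. Given the initial track, or a track created by a bend, of length $r$, use $r-1$ forks to obtain $r$ tracks with the same word. Bend the $i$th of them at $i$. Continue indefinitely, and let $\X$ be the union. It is a CAT(0) square complex.
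\end{construction}

After a fork, the links along the consumed track are $K_{2,3}$ or $K_{1,3}$. After a bend at $i<r$, the link of $x_i$ is the 5-cycle $E,K_i,E',H,K_{i+1}$. After a bend at $r$, it is the path $E,K_r,E',H$. Every other link is a 4-cycle or a path with at most three vertices. So all links are induced subgraphs of $C_5$ or $K_{2,3}$, and the degree is five.

Fix a colouring of $\Gamma_\#(\X)$, and say that a word \emph{occurs} if it is the word of a track at some stage. We claim that, for every $n\ge1$ and every word $\sigma$ that occurs, some word $\sigma\sigma'$ occurs with at least $n$ colours on $\sigma'$. For $n=1$, bend at the end of $\sigma$. Given the claim for $n$, apply it twice to obtain $\sigma\sigma'$ and then $\sigma\sigma'\sigma''$. If $\sigma'\sigma''$ has more than $n$ colours, we are done. Otherwise $\sigma'$ and $\sigma''$ have the same $n$ colours. Bend $\sigma\sigma'\sigma''$ at the end of $\sigma\sigma'$. The new hyperplane $H$ crosses every member of $\sigma''$, so $\sigma'H$ has $n+1$ colours. This proves the claim, and hence $\tau(\X)=\infty$. \qed

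\medskip
By Theorems~\ref{th1} and~\ref{th2}, the exponent of $\Delta$ in the bound of Chepoi and Hagen can be lowered to $4/3$ and cannot be lowered below $13/10$. Whether $4/3$ is the true value is now a question about graphs alone.

\medskip\noindent{\bf Question 3.} {\it Is $\varphi(n)=n^{1/3-o(1)}$?}

\medskip\noindent
The conjecture on unbalanced bipartite graphs of large girth in \cite{CMMV} would show that no smaller exponent works. We have also made no attempt to optimize the constants in Theorem~\ref{th3}.

\medskip\noindent{\bf Question 4.} {\it What is the largest value of $\tau(\X)$ among CAT(0) square complexes whose links are $k$-colourable and contain no $K_{2,3}$?}

\end{document}
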